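\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nonexample}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\pretr}{\mathsf{pretr}}
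\newcommand{\cone}{\mathsf{cone}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}

\begin{document}

\title[Negative $K$-theory and triangulated categories]{Negative $K$-theory is not an invariant of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using localization pairs and Drinfeld's DG quotient, we construct over any field two DG enhancements of one triangulated category with different negative $K$-groups. These groups all vanish for the first enhancement, and are nonzero in every degree $\leq -5$ for the second. For each $n\geq 2$ there is a similar pair, with the bound $-n-3$, whose homotopy $n$-categories are equivalent. This disproves, for every $n$, Antieau's conjecture on the nonconnective $K$-theory of stable $n$-categories.
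\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article settles, in the negative, a conjecture of Antieau \cite[Conjecture~8.35]{Antieau}. With $\KK$ standing for nonconnective $K$-theory, it may be phrased as follows:
\bigskip

{\it Let $n\geq 1$. If the homotopy $n$-categories of two small stable $\infty$-categories are equivalent as stable $n$-categories, then their truncated spectra $\tau_{\leq n-1}\KK$ are equivalent.}
\bigskip

For $n=1$ this predicts that the negative $K$-groups of a pretriangulated dg category depend only on its triangulated homotopy category, as $K_0$ does.

In \cite{SchNote}, Schlichting has shown that higher $K$-groups do depend on the enhancement, see also \cite{MR}. His examples are stable module categories of finite rings, and their negative $K$-groups vanish.

In \cite{Raptis}, Raptis has proved the conjecture for connective $K$-theory, which leaves the negative degrees.

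Those degrees are known to be delicate. In \cite{Neeman}, Neeman has found an abelian category with $K_{-2}\neq 0$. In \cite{RSW}, Ramzi, Sosnilo and Winges have shown that the heart of a bounded $t$-structure does not determine nonconnective $K$-theory, and in \cite{Efimov} Efimov has given sharp bounds for this failure. These last two works compare categories with equivalent hearts. The conjecture concerns categories which are themselves equivalent as triangulated categories.

Here we construct, over any field $k$ and for any $n\geq 2$, two pretriangulated dg categories $\cA$ and $\cA'$ with equivalent homotopy $n$-categories and such that
$$K_{-m}(\cA)=0 \quad\text{for all } m\geq 1,\qquad K_{-m}(\cA')\neq 0\quad\text{for all } m\geq n+3,$$
see theorem~\ref{main}. The triangulated categories $\sH^0(\cA)$ and $\sH^0(\cA')$ are $k$-linearly equivalent and carry bounded $t$-structures. For the kind of equivalence that we construct, the bound $n+3$ is optimal up to an additive constant, see proposition~\ref{positive}. We do not decide whether $K_{-1},\dots,K_{-4}$ are triangulated invariants.

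The method comes from Tabuada's article \cite{Tabuada}: a dg category is studied through a localization pair which presents it by Drinfeld's explicit quotient. Our dg categories are built from trivial square zero extensions by two bimodules which a homotopy $n$-category cannot tell apart. The first extension is the quotient of a localization pair. Choosing a different subcategory in the same ambient dg category gives a quotient with a heart of finite length, and this forces the negative $K$-groups to vanish. For the second extension, two further localization pairs produce a nonzero class.

\section{Acknowledgments}

Several ingredients are borrowed. Localization pairs go back to Keller \cite{Keller}. The pair of lemma~\ref{acyclic} is the variant, used in \cite{RSW}, of Neeman's category of acyclic complexes \cite{Neeman}. Proposition~\ref{nonzero} is an example of the same kind as Efimov's \cite{Efimov}. We prove it in full because we also need the vanishing statement it contains. Lemma~\ref{exchange} is a form of the trace property of $K$-theory with coefficients, compare \cite{HNS}. The gluing of dg categories is as in \cite{KL}, ghosts are as in \cite{Christensen}, and lemma~\ref{triangle} is a version of Heller's description of triangles by Toda brackets \cite{Heller}. That obstructions of high filtration are invisible in a homotopy category is the principle behind the exotic equivalences of \cite{PP} and \cite{RVdB}.

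\section{Preliminaries}

We fix a field $k$. Complexes are graded cohomologically, while the groups $K_i$ and $\HH_i$ are indexed homologically. All dg categories are $k$-linear and essentially small. For a dg category $\cA$, we write $\sD(\cA)$ for the derived category of right modules, $\widehat{X}$ for the module represented by $X$, $\pretr(\cA)$ for the pretriangulated hull and $\per(\cA)$ for the dg category of cofibrant perfect modules. Up to quasi-equivalence a pretriangulated dg category is closed under shifts and cones, and we always assume this.

An $\cA$-bimodule $J$ has components $J(X,Y)$ with the same variance as $\cA(X,Y)$. The trivial extension $\cA\ltimes J$ has the objects of $\cA$ and the complexes of morphisms $\cA(X,Y)\oplus J(X,Y)$, with $J$ an ideal of square zero.

A {\em localization pair} $(\cA_0\subset\cA_1)$ is a dg category with a full dg subcategory \cite{Tabuada}. Its quotient $\cA_1/\cA_0$ is formed by freely adjoining a contraction $h$ of each object of $\cA_0$ \cite{Drinfeld}. Thus $(\cA_1/\cA_0)(X,Y)$ is the direct sum of $\cA_1(X,Y)$ and of the spaces of words
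\begin{equation}\label{words}
\cA_1(Z_l,Y)\,h\,\cA_1(Z_{l-1},Z_l)\,h\cdots h\,\cA_1(X,Z_1),\qquad l\geq 1,\quad Z_j\in\cA_0,
\end{equation}
where $h$ has degree $-1$ and $dh=1$. On pretriangulated hulls it induces the Verdier quotient.

A functor from dg categories to spectra is {\em localizing} if it inverts Morita equivalences, preserves filtered colimits and takes each sequence $\cA_0\to\cA_1\to\cA_1/\cA_0$ to a fiber sequence. We put $K_i=\pi_i\KK$ and use the following known facts.
\begin{enumerate}
\item[{\bf K1}] The functors $\KK$ and $\HH$ are localizing \cite{SchNeg}, \cite{Keller}. The Dennis trace is a natural transformation $\ch:\KK\to\HH$ \cite{CT}. It sends the class in $K_1$ of a closed unit $w$ of degree zero to the class of $w^{-1}\otimes w$. If $E$ is localizing, then so is $E(-\otimes\cB)$ for every $\cB$ \cite[1.6.3]{Drinfeld}, and $V\mapsto E(\per(V))$ satisfies Zariski descent on varieties \cite{TT}.
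\item[{\bf K2}] Let $q\geq 1$ and let $A$ be a dg algebra with $\sH^i(A)=0$ for $i>0$ and for $-q<i<0$. Then the fiber of $\KK(A)\to\KK(\sH^0A)$ has no homotopy in degrees $\leq q$ \cite[Lemma~2.4]{LT}.
\item[{\bf K3}] If $\cA$ is pretriangulated and $\sH^0(\cA)$ has a bounded $t$-structure with noetherian heart, then $K_i(\cA)=0$ for all $i<0$ \cite{AGH}.
\end{enumerate}

For classes of objects in a triangulated category, $\cS*\cS'$ consists of the objects $X$ which fit in a triangle $S\to X\to S'\to S[1]$ with $S\in\cS$ and $S'\in\cS'$. We call a family $(G_\lambda)$ {\em simple} if $\Hom(G_\lambda,G_\mu[i])=0$ for all $i\leq 0$, except that $\Hom(G_\lambda,G_\lambda)=k$. The next lemma is classical, see \cite[1.3]{BBD}.

\begin{lemma}\label{tstructure}
Let $\cT$ be a triangulated category, generated as a thick subcategory by a full additive subcategory $\cS$. Suppose that $\Hom(\cS,\cS[i])=0$ for $i<0$ and that $\cS*\cS[1]\subset\cS[1]*\cS$. Then $\cT$ is idempotent complete and has a bounded $t$-structure for which $\cT^{\leq 0}$, resp. $\cT^{\geq 0}$, is the extension closure of the $\cS[i]$ with $i\geq 0$, resp. $i\leq 0$. The hypotheses hold if $\cS$ consists of the finite sums of members of a simple generating family, and the heart then has finite length.
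\end{lemma}

\begin{proof}
We have $\cS[i]*\cS[j]\subset\cS[j]*\cS[i]$ whenever $i<j$: this is assumed for $j=i+1$, and the extensions split for $j>i+1$. So every iterated extension of shifts of objects of $\cS$ can be rearranged with decreasing shifts. This gives the $t$-structure on the triangulated subcategory generated by $\cS$, and shows that its heart is the extension closure of $\cS$. A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}, so this subcategory is $\cT$.

In the case of a simple family, every morphism of $\cS$ is the sum of an isomorphism and a zero map, which gives the hypotheses. A nonzero subobject of $G_\lambda$ in the heart contains some $G_\mu$, and so equals $G_\lambda$. Hence the heart has finite length.
\end{proof}

\section{$n$-equivalences of DG categories}

\begin{definition}
Let $n\geq 1$. A dg functor $F:\cA\to\cB$ is an {\em $n$-equivalence} if $\sH^0(F)$ is essentially surjective and $\sH^i\cA(X,Y)\to\sH^i\cB(FX,FY)$ is bijective for all $X$, $Y$ and all $-n<i\leq 0$. Two dg categories are {\em $n$-equivalent} if a zig-zag of $n$-equivalences joins them.
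\end{definition}

The intermediate terms of such a zig-zag need not be pretriangulated.

\begin{lemma}\label{triangle}
A zig-zag of $2$-equivalences between pretriangulated dg categories $\cA$ and $\cA'$ induces a $k$-linear triangle equivalence $\sH^0(\cA)\simeq\sH^0(\cA')$.
\end{lemma}

\begin{proof}
Let $\cB$ be any dg category and $a:X\to Y$ a closed morphism of degree zero. Put
$$F_a(W)=\sH^0\fib\bigl(a^*:\cB(Y,W)\to\cB(X,W)\bigr).$$
We obtain a sequence of functors on $\sH^0(\cB)$
\begin{equation}\label{seq}
\sH^{-1}\cB(X,-)\longrightarrow F_a\longrightarrow\sH^0\cB(Y,-)\longrightarrow\sH^0\cB(X,-).
\end{equation}
Replacing $a$ by a homotopic morphism changes $F_a$ by an isomorphism compatible with (\ref{seq}). A $2$-equivalence preserves the bimodule $\sH^{-1}\cB$ and, by the five lemma, the sequences (\ref{seq}).

Suppose that $\cB$ is pretriangulated. Then $X[1]$ corepresents $\sH^{-1}\cB(X,-)$, naturally in $X$, and (\ref{seq}) is corepresented by the standard triangle $X\to Y\to\cone(a)\to X[1]$. By the Yoneda lemma, the equivalence $\sH^0(\cA)\simeq\sH^0(\cA')$ therefore commutes with the shift up to a natural isomorphism and preserves triangles.
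\end{proof}

\begin{definition}
Let $J$ be a $\cB$-bimodule. The dg category $\Tw(\cB,J)$ has as objects the pairs $(X,\delta)$ with $X\in\cB$ and $\delta\in Z^1J(X,X)$. The morphisms from $(X,\delta)$ to $(Y,\delta')$ and their composition are those of $\cB\ltimes J$. The differential is
$$f\longmapsto df+\delta'f-(-1)^{|f|}f\delta.$$
\end{definition}

\begin{remark}\label{twisted}
The objects $(X,0)$ span a copy of $\cB\ltimes J$. If $\cB$ is pretriangulated, then so is $\Tw(\cB,J)$. Indeed, the cone of a closed morphism $a+j:(X,\delta)\to(Y,\delta')$ is the object $\cone(a)$, twisted by the triangular matrix formed from $j$, $\delta'$ and the shift of $\delta$. In this case $\pretr(\cB\ltimes J)$ is quasi-equivalent to the pretriangulated subcategory of $\Tw(\cB,J)$ generated by the objects $(X,0)$.
\end{remark}

\begin{lemma}\label{change}
\begin{enumerate}
\item A morphism of bimodules $J\to J'$ which is bijective on $\sH^i$ for $-n<i\leq 1$ induces an $n$-equivalence $\Tw(\cB,J)\to\Tw(\cB,J')$.
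\item The inclusion $\tau^{\leq 0}\cB\subset\cB$ induces an $n$-equivalence $\Tw(\tau^{\leq 0}\cB,J)\to\Tw(\cB,J)$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is the complex of morphisms from $(X,\delta)$ to $(Y,\delta')$, there is an exact sequence
$$\sH^{i-1}\cB(X,Y)\to\sH^iJ(X,Y)\to\sH^iC\to\sH^i\cB(X,Y)\to\sH^{i+1}J(X,Y).$$
The five lemma gives the condition on morphisms in both cases. The functor in (2) is bijective on objects. In (1) it is essentially surjective, because $\sH^1J\to\sH^1J'$ is onto and $1+j$ is an isomorphism from $(X,\delta)$ to $(X,\delta-dj)$ for every $j\in J'(X,X)$ of degree zero.
\end{proof}

A morphism of bimodules $M\to N$ is a {\em ghost} if all the maps $\sH^iM(X,Y)\to\sH^iN(X,Y)$ vanish.

\begin{proposition}\label{ghost}
Let $\cC$ be a pretriangulated dg category, $n\geq 2$, and $\varphi:M\to N$ a composite of $n+2$ ghosts of $\cC$-bimodules. Then
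$$\pretr\bigl(\cC\ltimes\fib(\varphi)\bigr)\qquad\text{and}\qquad\pretr\bigl(\cC\ltimes(M\oplus N[-1])\bigr)$$
are $n$-equivalent, through a zig-zag whose shape does not depend on the data.
\end{proposition}

\begin{proof}
Restrict all bimodules to $\cC'=\tau^{\leq 0}\cC$. The derived category of $\cC'$-bimodules has its standard $t$-structure. If $g:L\to L'$ is a ghost, the composite $\tau^{\leq a}L\to\tau^{\leq a}L'\to\sH^a(L')[-a]$ vanishes in this derived category, since it is determined by $\sH^a(g)$. Hence $\tau^{\leq a}L\to L'$ factors through $\tau^{\leq a-1}L'$. Applying this $n+2$ times, we see that $\tau^{\leq 1}M\to N$ factors through $\tau^{\leq -n-1}N$. So the morphism
$$\varphi':\tau^{\leq 1}M\longrightarrow\tau^{\geq -n}N$$
induced by $\varphi$ is zero in the derived category.

Consider the morphisms of $\cC'$-bimodules
$$\fib(\varphi)\longleftarrow\fib(\tau^{\leq 1}M\to N)\longrightarrow\fib(\varphi').$$
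The first is bijective on $\sH^i$ for $i\leq 1$, and the second for $i>-n$. The same holds with the zero morphism in place of $\varphi$, and a roof of quasi-isomorphisms joins $\fib(\varphi')$ to the fiber of the zero morphism $\tau^{\leq 1}M\to\tau^{\geq -n}N$. Lemma~\ref{change} now gives a zig-zag of $n$-equivalences between $\Tw(\cC,\fib(\varphi))$ and $\Tw(\cC,M\oplus N[-1])$, each of which sends $(X,0)$ to $(X,0)$.

By lemma~\ref{triangle} the induced equivalence on $\sH^0$ is exact. It therefore matches the triangulated subcategories generated by the objects $(X,0)$. Restrict each term of the zig-zag to the corresponding full subcategory, and apply remark~\ref{twisted}.
\end{proof}

\section{Trivial extensions without negative $K$-theory}

In this section $\cC$ is a pretriangulated dg category, $\sH^0(\cC)$ carries a bounded $t$-structure with heart $\cH$, and $p\geq 1$ is an integer.

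\begin{proposition}\label{vanishing}
Suppose that $K_i(\cC)=0$ for all $i<0$. Then there is a morphism of bimodules $P\to\cC$, with cone $\Omega$, such that:
\begin{enumerate}
\item the morphism $\cC\to\Omega$ is a composite of $p$ ghosts;
\item $\sH^iP(A,B)=0$ for all $A,B\in\cH$ and $i\leq -p$;
\item $K_i(\cC\ltimes P[-p])=0$ for all $i<0$.
\end{enumerate}
\end{proposition}

The proof occupies the whole section.

\subsection{A directed DG category}

For each object $Y$ of $\cC$ choose integers $a\leq b$ such that $Y$ has its cohomology in degrees $[a,b]$. Choose closed morphisms of degree zero
$$Y_a\longrightarrow Y_{a+1}\longrightarrow\cdots\longrightarrow Y_b=Y$$
which represent the tower of truncations $\tau^{\leq i}Y$. They define a dg functor to $\cC$ from the $k$-linear path category of the quiver $e_a\to\cdots\to e_b$. Let $\cQ$ be the disjoint union, over all $Y$, of these path categories. The resulting dg functor $\pi:\cQ\to\cC$ is surjective on objects.

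\begin{definition}
The dg category $\cD$ has as objects the pairs $(e,s)$ with $e\in\cQ$ and $1\leq s\leq p$. We call $s$ the {\em level}. Its complexes of morphisms are
$$\cD\bigl((e,s),(e',s')\bigr)=\begin{cases}\cQ(e,e')&\text{if } s=s',\\ \cC(\pi e,\pi e')&\text{if } s<s',\\ 0&\text{if } s>s',\end{cases}$$
with composition induced by $\pi$.
\end{definition}

We still write $\pi$ for the evident dg functor $\cD\to\cC$ and for its extension to twisted complexes. Let $\cC_\pi$ be the $\cD$-bimodule $\cC(\pi-,\pi-)$.

On each component of $\cQ$, put $T_a=\widehat{e}_a[a]$ and $T_i=\cone(\widehat{e}_{i-1}\to\widehat{e}_i)[i]$ for $a<i\leq b$. These are shifts of the simple modules, and $\pi T_i$ is the $i$-th cohomology object of $Y$, which lies in $\cH$. For each such $T$, let $G_{T,s}$ be the copy of $T$ at level $s$, shifted by $[-s]$. Thus
\begin{equation}\label{level}
\pi G_{T,s}\in\cH[-s].
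\end{equation}

\begin{lemma}\label{simple}
The objects $G_{T,s}$ form a simple generating family in $\sH^0\per(\cD)$, and so do their images in $\sH^0\per(\cD\ltimes\cC_\pi[-p])$. In particular the negative $K$-groups of $\cD$ and of $\cD\ltimes\cC_\pi[-p]$ vanish.
\end{lemma}

\begin{proof}
They generate because each representable module is an iterated extension of their shifts. Let $G=G_{T,s}$ and $G'=G_{T',s'}$, and consider the complex of morphisms from $G$ to $G'$ over $\cD$.
\begin{itemize}
\item[-] If $s>s'$, it is zero.
\item[-] If $s<s'$, it is $\cC(\pi G,\pi G')$, whose cohomology lies in degrees $\geq s'-s\geq 1$ by (\ref{level}).
\item[-] If $s=s'$, it is computed over $\cQ$. Apart from the identities, the only cohomology comes from the extension between two consecutive simple modules. This is a morphism $T_i\to T_{i-1}$ of degree $2$.
\end{itemize}
Over $\cD\ltimes\cC_\pi[-p]$ the complex acquires the summand $\cC(\pi G,\pi G')[-p]$. Its cohomology lies in degrees $\geq p+s'-s\geq 1$. The last assertion follows from lemma~\ref{tstructure} and {\bf K3}.
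\end{proof}

For $0\leq s\leq p$, let $W_s(d,Y)$ be $\cC(\pi d,Y)$ if $d$ has level $\leq s$, and zero otherwise. This is a sub-bimodule of $W_p=\cC(\pi-,-)$. Using the bar complex for derived tensor products, define $\cC$-bimodules
$$P_s(X,Y)=W_s(-,Y)\Lo_{\cD}\cC(X,\pi-),\qquad \Omega_s=\cone(P_s\to\cC),$$
where $P_s\to\cC$ is given by composition. We set $P=P_p$ and $\Omega=\Omega_p$. Note that $\Omega_0=\cC$.

\begin{lemma}\label{steps}
For $1\leq s\leq p$, the morphism $\Omega_{s-1}\to\Omega_s$ is a ghost.
\end{lemma}

\begin{proof}
Fix $X$ and $Y$, and choose $d$ of level $s$ with $\pi d=Y$. The module $\widehat{d}$ vanishes at levels $>s$, so $\pi$ defines a morphism $\widehat{d}\to W_s(-,Y)$. It is bijective at levels $<s$. Hence the inclusion $W_{s-1}(-,Y)\subset W_s(-,Y)$ factors through $\widehat{d}$. It follows that $\Omega_{s-1}(X,Y)\to\Omega_s(X,Y)$ factors through the cone of
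$$\widehat{d}\Lo_{\cD}\cC(X,\pi-)\longrightarrow\cC(X,Y),$$
which is acyclic.
\end{proof}

\begin{lemma}\label{estimate}
We have $\sH^iP(A,B)=0$ for $A,B\in\cH$ and $i\leq -p$.
\end{lemma}

\begin{proof}
Let $W=\cC(\pi-,B)$. A semi-free resolution of $W$ is the filtered union of its finite cell submodules. So a given class in $\sH^iP(A,B)$ comes from $\sH^i\cC(A,\pi Z)$, for some morphism $Z\to W$ with $Z$ a twisted complex over $\cD$.

By (\ref{level}), $\Hom(G_{T,s}[j],W)=\Hom(\pi G_{T,s}[j],B)$ vanishes for $j>p$. Thus $Z\to W$ factors through $\tau^{\geq -p}Z$, for the $t$-structure given by lemmas~\ref{tstructure} and~\ref{simple}. We may therefore assume that $Z$ is an iterated extension of objects $G_{T,s}[j]$ with $j\leq p$. Since $s\geq 1$, the object $\pi Z$ then has its cohomology in degrees $\geq 1-p$. Hence $\sH^i\cC(A,\pi Z)=0$ for $i\leq -p$.
\end{proof}

\subsection{Two localization pairs}

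Let $\cE$ be the dg category whose objects are those of $\cC$ together with those of $\cD$, which contains both as full subcategories, and in which
$$\cE(X,d)=\cC(X,\pi d),\qquad\cE(d,X)=\cC(\pi d,X)[-p-1]$$
for $X\in\cC$ and $d\in\cD$. All composites $X\to d\to X'$ and $d\to X\to d'$ are declared to be zero. The other composites are given by the bimodule structures.

\begin{lemma}\label{exchange}
The quotient of the localization pair $(\cD\subset\cE)$ is Morita equivalent to $\cC\ltimes P[-p]$. The quotient of $(\cC\subset\cE)$ is Morita equivalent to $\cD\ltimes\cC_\pi[-p]$.
\end{lemma}

\begin{proof}
The objects of $\cD$ are contractible in $\cE/\cD$, so we may restrict to those of $\cC$. Let $X,Y\in\cC$ and consider the words (\ref{words}). The only term of the differential which could take them to $\cC(X,Y)$ is a composite $X\to d\to Y$, and this is zero. So they form a subcomplex, namely the shifted bar complex
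$$\bigl(\cE(-,Y)\Lo_{\cD}\cE(X,-)\bigr)[1]=P(X,Y)[-p].$$
The product of two such words contains a composite $d\to Y\to d'$, and so vanishes. This proves the first assertion.

In the same way, $\cE/\cC$ restricted to the objects of $\cD$ is the trivial extension of $\cD$ by the bimodule
$$(d,d')\longmapsto\bigl(\cC(-,\pi d')\Lo_{\cC}\cC(\pi d,-)\bigr)[-p].$$
Composition maps this bimodule quasi-isomorphically to $\cC_\pi[-p]$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{vanishing}]
Assertions (1) and (2) follow from lemmas~\ref{steps} and~\ref{estimate}. By lemma~\ref{exchange} and {\bf K1} we have exact sequences
$$K_i(\cC)\to K_i(\cE)\to K_i(\cD\ltimes\cC_\pi[-p]),\qquad K_i(\cE)\to K_i(\cC\ltimes P[-p])\to K_{i-1}(\cD).$$
Let $i<0$. The first sequence, the hypothesis and lemma~\ref{simple} give $K_i(\cE)=0$. The second sequence and lemma~\ref{simple} then give (3).
\end{proof}

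\section{A trivial extension with negative $K$-theory}

\begin{proposition}\label{nonzero}
For each $p\geq 2$ there is a pretriangulated dg category $\cC$, with a bounded $t$-structure on $\sH^0(\cC)$, such that
$$K_i(\cC)=0\quad\text{for all } i<0,\qquad K_{-p-1}(\cC\ltimes\cC[-p])\neq 0.$$
\end{proposition}

We will obtain $\cC$ as the subcategory in a localization pair. Let $\cB$ be a pretriangulated dg category with $\sH^0(\cB)$ idempotent complete, and let $\cP=\tau^{\leq 0}\cB$. The heart of the standard $t$-structure on $\sD(\cP)$ is the category of $\sH^0(\cB)$-modules. Let $\cC$ be the dg category of cofibrant $\cP$-modules whose cohomology is bounded and finitely presented over $\sH^0(\cB)$.

\begin{lemma}\label{acyclic}
The category $\sH^0(\cC)$ is triangulated and has a bounded $t$-structure. We have $\cC\subset\per(\cP)$, and the inclusion $\cP\subset\cB$ identifies the quotient of this localization pair with $\cB$, up to quasi-equivalence.
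\end{lemma}

\begin{proof}
Since $\sH^0(\cB)$ has weak kernels, its finitely presented modules are closed under kernels, cokernels and extensions. So $\sH^0(\cC)$ is triangulated and the standard $t$-structure restricts to it.

Let $F$ be the module presented by a morphism $Y\to Z$ of $\sH^0(\cB)$, and let $X$ be the fiber of this morphism. The cone of $\widehat{Y}\to\widehat{Z}$ in $\sD(\cP)$ has zeroth cohomology $F$, and its truncation $\tau^{\leq -1}$ is $\widehat{X}[1]$. Hence $F$ is perfect, and $\cC\subset\per(\cP)$.

Let $\lambda:\per(\cP)\to\per(\cB)\simeq\cB$ be the extension of scalars. For $X\in\cB$ and $l\geq 0$ put
$$X_l=\tau^{\leq -l}\widehat{X}\simeq\widehat{X[-l]}[l].$$
The morphism $X_l\to\widehat{X}$ has its cone in $\cC$. It is given by the identity of $X$, so $\lambda$ inverts it. For perfect $N$ we obtain natural maps
$$\Hom_{\sH^0(\per(\cP)/\cC)}(\widehat{X},N)\stackrel{\alpha}{\longleftarrow}\varinjlim_l\Hom_{\sD(\cP)}(X_l,N)\stackrel{\beta}{\longrightarrow}\sH^0\cB(X,\lambda N).$$
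There are no nonzero morphisms from $X_l$ to a given object of $\cC$ when $l$ is large. By the calculus of fractions, $\alpha$ is bijective. If $N=\widehat{Y}[i]$, the $l$-th term of the colimit is $\sH^{i-l}\cP(X[-l],Y)$, which equals $\sH^i\cB(X,Y)$ for $l\geq i$. So $\beta$ is bijective for these $N$, and hence for all perfect $N$. It follows that $\lambda$ annihilates $\cC$ and is fully faithful on the quotient. It is essentially surjective since $\lambda\widehat{X}\simeq X$.
\end{proof}

We now choose $\cB$. Let $Y$ be a smooth projective variety of dimension $p$ with $\sH^p(Y,\cO)\neq 0$, for instance a power of an elliptic curve. A finite morphism $Y\to\mathbb{P}^p$ provides a cover by $p+1$ affine open sets $U_0,\dots,U_p$. Let $U$ be their intersection. Put
$$\Lambda=k[t]/(t^2),\quad |t|=1-p,\qquad \cB=\per\bigl(\per(Y)\otimes\Lambda\bigr).$$
By {\bf K1}, for every localizing $E$ we have
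\begin{equation}\label{descent}
E(\per(Y))\simeq\underset{\emptyset\neq I\subset\{0,\dots,p\}}{\operatorname{holim}}E\Bigl(\cO\bigl(\textstyle\bigcap_{i\in I}U_i\bigr)\Bigr).
\end{equation}
Such a limit lowers connectivity by at most $p$, and it comes with a natural \v{C}ech boundary map $\partial:\pi_jE(\cO(U))\to\pi_{j-p}E(\per(Y))$.

\begin{lemma}\label{KC}
We have $K_i(\cC)=0$ for all $i<0$.
\end{lemma}

\begin{proof}
For affine $V$, the fiber of $\KK(\cO(V)\otimes\Lambda)\to\KK(\cO(V))$ has its homotopy in degrees $\geq p$, by {\bf K2}. By (\ref{descent}), the fiber of $\KK(\cB)\to\KK(Y)$ is connective. As $Y$ is regular, the negative $K$-groups of $\cB$ vanish.

The spectrum $\KK(\cP)$ is a filtered colimit of spectra $\KK(A)$, where $A$ is the endomorphism dg algebra of a finite sum of objects of $\cP$. Each $\sH^0(A)$ is finite dimensional, because $Y$ is proper. Artinian rings have no negative $K$-groups, so by {\bf K2} neither has $\cP$. Finally $K_0(\cP)\to K_0(\cB)$ is onto, since both dg categories have the same objects. The long exact sequence of the pair $(\cC\subset\per(\cP))$ gives the result.
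\end{proof}

Let $k[v]$ be the free algebra on a closed generator $v$ of degree $p-1$.

\begin{lemma}\label{class}
We have $K_{-p}(\cC\otimes k[v])\neq 0$.
\end{lemma}

\begin{proof}
By (\ref{descent}), $\partial$ identifies $\HH_{-p}(Y)$ with the \v{C}ech cohomology group $\sH^p(Y,\cO)$, a quotient of $\cO(U)$. Choose $g\in\cO(U)$ with $\partial g\neq 0$, and put $b=gt\in\cO(U)\otimes\Lambda$. The element $bv$ has degree zero and square zero, so $w=1+bv$ is a unit of $\cO(U)\otimes\Lambda\otimes k[v]$. Let
$$z=\partial[w]\in K_{1-p}(\cB\otimes k[v]).$$

We compute one component of $\ch(z)$ under the K\"unneth isomorphism. The part of weight one in $v$ of the normalized Hochschild complex of $k[v]$ has the basis $v$, $1\otimes v$ and zero differential. For the same reason $[t]\neq 0$ in $\HH_{p-1}(\Lambda)$. The part of weight one in $v$ of the cycle $w^{-1}\otimes w$ is $1\otimes bv$. Modulo the boundary of $1\otimes b\otimes v$, it equals $\pm b\otimes v\pm v\otimes b$. Its class is therefore
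$$\pm[b]\otimes[1\otimes v]\pm[1\otimes b]\otimes[v].$$
Since $\ch$ commutes with $\partial$, the coefficient of $[1\otimes v]$ in $\ch(z)\in\HH_*(\cB)\otimes\HH_*(k[v])$ is
$$\pm\,\partial g\otimes[t]\in\HH_{-p}(Y)\otimes\HH_{p-1}(\Lambda)\subset\HH_{-1}(\cB),$$
which is not zero.

On the other hand $\HH_{-1}(\cP)=0$, because $\cP$ is concentrated in degrees $\leq 0$. So $z$ does not come from $K_{1-p}(\cP\otimes k[v])$. By lemma~\ref{acyclic} and {\bf K1}, its boundary in $K_{-p}(\cC\otimes k[v])$ is nonzero.
\end{proof}

\begin{proof}[Proof of proposition~\ref{nonzero}]
In view of lemmas~\ref{acyclic} and~\ref{KC}, only the nonvanishing remains. Let $\cR$ be the graded Kronecker category, with two objects and two parallel closed arrows $x$, $y$ of degrees $0$ and $p-1$. Let $S=\cone(x)$. The cohomology of its endomorphism complex has a basis formed by the identity and by $y$, which there has degree $p$ and square zero. So the endomorphism dg algebra of $S$ is quasi-isomorphic to $k\ltimes k[-p]$.

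The right orthogonal of $S$ in $\sD(\cR)$ consists of the modules on which $x$ is a quasi-isomorphism. Restriction along the dg functor $\cR\to k[v]$, $x\mapsto 1$, $y\mapsto v$, identifies it with $\sD(k[v])$. Thus the localization pair $(\{S\}\subset\per(\cR))$ has its quotient Morita equivalent to $k[v]$. Tensoring this pair with $\cC$ gives an exact sequence
$$K_{-p}(\cC\otimes\cR)\longrightarrow K_{-p}(\cC\otimes k[v])\longrightarrow K_{-p-1}(\cC\ltimes\cC[-p]).$$
As $\cR$ is directed, the first group is $K_{-p}(\cC)^2=0$. The second is nonzero by lemma~\ref{class}, and so the third is nonzero.
\end{proof}

\section{The two enhancements}

\begin{theorem}\label{main}
Let $k$ be a field and $n\geq 2$. There are pretriangulated dg categories $\cA$ and $\cA'$ over $k$ such that:
\begin{enumerate}
\item $\cA$ and $\cA'$ are $n$-equivalent, and in particular there is a $k$-linear triangle equivalence $\sH^0(\cA)\simeq\sH^0(\cA')$;
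\item these triangulated categories are idempotent complete and carry bounded $t$-structures which correspond under the equivalence;
\item $K_{-m}(\cA)=0$ for all $m\geq 1$;
\item $K_{-m}(\cA')\neq 0$ for all $m\geq n+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p\geq n+2$. Take $\cC$ from proposition~\ref{nonzero}, and then $P$ and $\Omega$ from proposition~\ref{vanishing}. Set
$$\cA_p=\pretr\bigl(\cC\ltimes P[-p]\bigr),\qquad\cA'_p=\pretr\bigl(\cC\ltimes(\cC[-p]\oplus\Omega[-p-1])\bigr).$$
The morphism $\cC[-p]\to\Omega[-p]$ is a composite of $p$ ghosts, hence of $n+2$ ghosts, and its fiber is quasi-isomorphic to $P[-p]$. By proposition~\ref{ghost} and lemma~\ref{triangle}, the pair $\cA_p$, $\cA'_p$ satisfies (1).

By proposition~\ref{vanishing}~(2), the exact functor $\sH^0(\cC)\to\sH^0(\cA_p)$ is bijective on $\Hom(A,B[i])$ for $A,B\in\cH$ and $i\leq 0$. So lemma~\ref{tstructure} applies to the image of $\cH$. This gives (2) for $\cA_p$, and we transport the $t$-structure to $\cA'_p$.

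The negative $K$-groups of $\cA_p$ vanish by proposition~\ref{vanishing}~(3). The dg category $\cC\ltimes\cC[-p]$ is a retract of $\cC\ltimes(\cC[-p]\oplus\Omega[-p-1])$, so $K_{-p-1}(\cA'_p)\neq 0$ by proposition~\ref{nonzero}.

Finally let $\cA=\bigoplus_p\cA_p$ and $\cA'=\bigoplus_p\cA'_p$ be the dg categories of finitely supported families, where $p$ runs over the integers $\geq n+2$. The zig-zags all have the same shape, so (1) and (2) pass to the sums. Since $\KK$ preserves finite products and filtered colimits, (3) and (4) follow.
\end{proof}

\section{Relation with homotopy $n$-categories}

The dg nerve of a dg category $\cA$ is an $\infty$-category whose mapping spaces have the homotopy groups $\sH^{-i}\cA(X,Y)$, $i\geq 0$ \cite[1.3.1]{HA}. Hence an $n$-equivalence induces an equivalence of homotopy $n$-categories. When $\cA$ is pretriangulated, its nerve is stable and has the same nonconnective $K$-theory, see \cite{BGT}.

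For $n\geq 2$, an equivalence between the homotopy $n$-categories of two stable $\infty$-categories also preserves the distinguished squares of \cite{Raptis}, that is, the images of pushouts. Indeed, these squares are weak pushouts of order $n-1\geq 1$, and such weak pushouts are unique up to equivalence \cite[Section~3]{Raptis}. Theorem~\ref{main} therefore gives the following, where for $n=1$ we use the theorem with $n=2$.

\begin{nonexample}
For every $n\geq 1$ there are two small idempotent complete stable $\infty$-categories with equivalent homotopy $n$-categories and non-isomorphic negative $K$-groups. The equivalence respects the triangles and the distinguished squares. Thus Antieau's conjecture fails for every $n$.
\end{nonexample}

We end by showing that the degree in theorem~\ref{main}~(4) has to grow with $n$.

\begin{proposition}\label{positive}
Let $\cA$ and $\cA'$ be $n$-equivalent pretriangulated dg categories. Then $K_{-m}(\cA)\simeq K_{-m}(\cA')$ for $1\leq m\leq n-2$.
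\end{proposition}

\begin{proof}
For a dg category $\cB$, put $\Kr(\cB)=\Tw(\cB\times\cB,J)$, where
$$J\bigl((X,Y),(X',Y')\bigr)=\cB(X,Y')^{\oplus 2}[-1].$$
Its objects are the pairs of closed morphisms $a,b:X\to Y$ of degree zero. By the five lemma and the Yoneda lemma, a closed morphism of $\Kr(\cB)$ whose two components in $\cB$ are homotopy equivalences is itself one. With the exact sequence in the proof of lemma~\ref{change}, this shows that $\Kr$ takes $(l+1)$-equivalences to $l$-equivalences. So the iterates $\Kr^m(\cA)$ and $\Kr^m(\cA')$ are $2$-equivalent, and lemma~\ref{triangle} gives a triangle equivalence between their homotopy categories.

The two natural dg functors $\cB\to\Kr(\cB)$, sending $X$ to $(1_X,0)$ and to $(0,1_X)$, yield $2m$ natural dg functors $\Kr^{m-1}\to\Kr^m$. By naturality the triangle equivalence matches their essential images.

Through the derived equivalence between the Kronecker quiver and $\mathbb{P}^1$, the dg category $\Kr^m(\cA)$ is Morita equivalent to $\cA\otimes\per((\mathbb{P}^1)^m)$. The $2m$ functors become the direct images from the divisors on which one coordinate is $0$ or $\infty$. Let $V$ be the complement of all these divisors, and let $V_1,\dots,V_{2m}$ be the complements of all but one. The groups and the map in
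$$\bigoplus_{j=1}^{2m}K_0(\cA\otimes\cO(V_j))\longrightarrow K_0(\cA\otimes\cO(V))$$
are thus obtained from idempotent completed Verdier quotients of $\sH^0\Kr^m(\cA)$ by subcategories which the equivalence preserves. By Bass's formula, that is, by $m$ applications of the Mayer--Vietoris sequence of $\mathbb{P}^1$, the cokernel is $K_{-m}(\cA)$. The same description holds for $\cA'$.
\end{proof}

\end{document}
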